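\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ren}{\R^{N}}
\newcommand{\Sp}{{\mathbb S}^{N-1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Hs}{{\mathcal H}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\inn}{\text{ in }}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Principal Eigenvalue of Fractional Robin Problems]{Principal Eigenvalue of Robin Problems for the Fractional Laplacian: Moving the Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
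\thanks{2020 {\it Mathematics Subject Classification.} 35P15, 35R11, 49Q10, 35J25.}

\begin{abstract}
We look for the sets $\Omega\subset\ren$ of given measure that minimize the principal eigenvalue of the nonlocal Robin problem
\[
\left\{\begin{array}{rcll}
(-\Delta)^s u&=&\lambda u&\inn\Omega,\\
\mathcal N_su+\mathfrak b\,u&=&0&\inn\Omega^c,
\end{array}\right.
\]
and of its version for the fractional $p$-Laplacian. When $\mathfrak b$ is a positive multiple of the surface measure of $\partial\Omega$, we prove that the ball is the only minimizer, for all $1/2<s<1$ and $N\ge4$, and more generally for $1<sp\le N-2$. This nonlocal Bossel--Daners inequality also holds for the regional operator and for the torsion. When $\mathfrak b$ is a positive constant in the whole exterior and $sp\le N-2$, we reduce the problem to radial sets, and we show that for large $p$ the ball need not be optimal. The symmetry comes from an exact cancellation between finitely many second variations.
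\end{abstract}
\maketitle

\section{Introduction}

The rate at which a body $\Omega$ loses heat through a partially insulating wall is the first eigenvalue of the Robin problem
\[
\left\{\begin{array}{rcll}
-\Delta u&=&\Lambda_\beta(\Omega)\,u&\inn\Omega,\\
\partial_\nu u+\beta u&=&0&\text{ on }\partial\Omega,
\end{array}\right.
\]
where $\beta>0$. The best shape was found by M.-H. Bossel in the plane and by D. Daners in every dimension.

\begin{Theorem}[\cite{Bo,Da,BD}]\label{classical}
If $\Omega$ is a bounded Lipschitz domain and $B$ is a ball with $|B|=|\Omega|$, then $\Lambda_\beta(\Omega)\ge\Lambda_\beta(B)$, with equality only if $\Omega$ is a ball.
\end{Theorem}

Partial insulation can also be modelled by Dirichlet windows in a Neumann wall, as in the work of J. Denzler \cite{D}. T. Leonori, M. Medina, I. Peral, A. Primo and F. Soria \cite{LMPPS} carried this model to the fractional Laplacian. They impose $u=0$ in a set $D\subset\Omega^c$ and, in the rest of $\Omega^c$, the Neumann condition of S. Dipierro, X. Ros-Oton and E. Valdinoci \cite{DRV},
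\[
\mathcal N_su(x):=\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy=0.
\]
(We omit normalization constants throughout.) They prove that for $s<1/2$ the principal eigenvalue $\lambda_1(D)$ tends to zero with $|D|$, and they leave open the effect, for larger $s$, of general Dirichlet sets that collapse onto $\partial\Omega$. For $s>1/2$ suitable sets of this kind turn into a Robin term on $\partial\Omega$; see Proposition \ref{collapse}. Our purpose is to let $\Omega$ move, and to find out what remains of Theorem \ref{classical} in the nonlocal setting.

For the pure Dirichlet condition the ball is optimal by Riesz rearrangement (see \cite{BLP}), and even the sharp quantitative inequality is now known \cite{GNR}. For the other conditions the region of interaction depends on $\Omega$, and this argument breaks down. D. Li and K. Wang \cite{LW} showed that symmetrization can increase the Gagliardo seminorm of a domain. T. Jin, D. Kriventsov and J. Xiong \cite{JKX} therefore studied the Faber--Krahn problem for the regional operator by the direct method, and obtained existence of optimal sets. For the Neumann condition, V. Bobkov and E. Parini \cite{BP} have just proved that the Szeg\H o--Weinberger inequality is false. We know of no earlier counterpart of Theorem \ref{classical} for either of the nonlocal Robin problems below.

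\begin{Definition}
A set $\Omega\subset\ren$ is \emph{admissible} if it is nonempty, open and bounded, with Lipschitz boundary. It need not be connected. A set is \emph{radial} if it is invariant, up to null sets, under rotations about the origin.
\end{Definition}

We fix $0<s<1$, $1<p<\infty$, $1\le q\le p$ and $\kappa\in\{0,1\}$. We write $K(z)=|z|^{-N-sp}$ and, for measurable $u:\ren\to\R$,
\[
\E(\Omega,u)=\Big(\frac12\iint_{\Omega\times\Omega}+\ \kappa\iint_{\Omega\times\Omega^c}\Big)|u(x)-u(y)|^pK(x-y)\,dxdy.
\]
For $p=2$, the choice $\kappa=1$ gives the energy of \cite{DRV,LMPPS}, and $\kappa=0$ gives that of the regional fractional Laplacian.

Heat can now be absorbed either on $\partial\Omega$ or in the whole of $\Omega^c$. In the first case we need $sp>1$, so that $u|_\Omega$ has a trace, and we set
\begin{equation}\label{lambda}
\lambda_\beta(\Omega)=\inf\Big\{\E(\Omega,u)+\beta\int_{\partial\Omega}|u|^p\,d\Hs:\ \|u\|_{L^q(\Omega)}=1\Big\}.
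\end{equation}
This is the principal eigenvalue if $q=p$, and a negative power of the torsional rigidity if $q=1$. For $\kappa=0$ it is the fractional Robin problem studied by M. Warma \cite{W,W2}. Our main result is the following.

\begin{Theorem}\label{main}
Let $1<sp\le N-2$ and $\beta>0$. If $\Omega$ is admissible and $B$ is a ball with $|B|=|\Omega|$, then
\[
\lambda_\beta(\Omega)\ge\lambda_\beta(B),
\]
with equality only if $\Omega$ is a ball. In particular, for $p=2$ this holds for every $s\in(1/2,1)$ and every $N\ge4$.
\end{Theorem}

In the second case we take $\kappa=1$ and $\gamma>0$, and for any bounded measurable $\Omega$ of positive measure we set
\begin{equation}\label{mu}
\mu_\gamma(\Omega)=\inf\Big\{\E(\Omega,u)+\gamma\int_{\Omega^c}|u|^p\,dx:\ \|u\|_{L^q(\Omega)}=1\Big\}.
\end{equation}
For $p=2$ this corresponds to $\mathcal N_su+\gamma u=0$ in $\Omega^c$; see \cite{CW,FK,DSV} for conditions of this type. Let $P_\alpha(\Omega)=\iint_{\Omega\times\Omega^c}|x-y|^{-N-\alpha}dxdy$, where $0<\alpha<\min\{1,sp\}$ is fixed once and for all. This fractional perimeter is finite for admissible sets.

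\begin{Theorem}\label{exterior}
Let $sp\le N-2$ and $\gamma>0$. The infimum of $\mu_\gamma$ over the bounded sets of given measure with finite $P_\alpha$ is equal to its infimum over those of them that are radial.
\end{Theorem}

One might expect the best radial set to be a ball. In general it is not.

\begin{Theorem}\label{counter}
Let $N\ge2$ and $q=p$, put $p'=p/(p-1)$, and assume that
\begin{equation}\label{cond}
\frac1{p-1}+\int_0^1\big(t^{p'}+(1-t)^{p'}\big)^{1-p}dt<(p-1)^{p-1}\Big(\int_0^\infty(1+t^{p'})^{1-p}dt\Big)^p.
\end{equation}
For every large $\gamma$ there is an admissible $\Omega$, formed by a ball and a concentric shell, such that $|\Omega|=|B_1|$ and $\mu_\gamma(\Omega)<\mu_\gamma(B_1)$ for all $s$ close to $1$. Condition \eqref{cond} holds for all large $p$.
\end{Theorem}

This contrasts with the local case, where Theorem \ref{classical} holds for the $p$-Laplacian for every $p$ \cite{BD}. Two questions remain open: Theorem \ref{main} for $sp>N-2$, which includes $N=2,3$, and whether the ball is the best radial set in Theorem \ref{exterior} when $p=2$.

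\medskip

Let us describe the method. We deform $\Omega$ and $u$ together along finitely many quadratic vector fields, tangent to the spheres centered at the barycenter of $\Omega$. A weighted sum of the second variations vanishes identically on volume integrals and on every double integral with kernel $K$, whatever the region of interaction. On the surface term the same sum is negative unless $\Omega$ is radial. The weights are nonnegative exactly when $sp\le N-2$, and then a minimizer must be radial.

The idea of summing second variations over the conformal fields of a sphere is due to H. B. Lawson and J. Simons \cite{LS}; see also Y. L. Xin \cite{X}. Choosing the center so as to respect a constraint goes back to Szeg\H o and Weinberger \cite{We}. The scheme of first finding an optimal pair in a class of functions of bounded variation and then proving its symmetry was used for the local Robin problem by D. Bucur and A. Giacomini \cite{BG}, who obtain the symmetry by reflections.

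\medskip

Section \ref{s2} collects some auxiliary facts and relates \eqref{lambda} to the mixed problem. The second variations are computed in Section \ref{s3}. In Section \ref{s4} we reduce both problems to radial sets, which proves Theorem \ref{exterior}. Theorem \ref{main} is proved in Section \ref{s5} and Theorem \ref{counter} in Section \ref{s6}.

\section{Functional setting and auxiliary results}\label{s2}

We write
\[
n=N-1,\qquad m=\frac{N+sp}2,\qquad |x\wedge y|^2=|x|^2|y|^2-(x\cdot y)^2 .
\]
For admissible $\Omega$ we use the following standard facts \cite{DPV,G}. The space $W^{s,p}(\Omega)$ has a bounded extension operator, embeds compactly in $L^p(\Omega)$, and contains $C^\infty(\overline\Omega)$ as a dense subspace. If $sp>1$ there is a bounded trace operator into $L^p(\partial\Omega)$, whose kernel is the closure of $C_c^\infty(\Omega)$. In that case, on an interval, the Gagliardo seminorm controls the H\"older seminorm of order $s-1/p$.

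\begin{Lemma}\label{positive}
Let $\Omega$ be admissible, $sp>1$ and $\beta>0$. The infimum \eqref{lambda} is attained by a function $u\ge0$ whose trace is positive a.e. on $\partial\Omega$.
\end{Lemma}

\begin{proof}
A minimizing sequence is bounded in $W^{s,p}(\Omega)$ and, if $\kappa=1$, in $L^p_{\rm loc}(\ren)$. Compactness and convexity give a minimizer $u$, and we may replace it by $|u|$.

Let $\varphi=(u+\e)^{1-p}$ with $0<\e<1$. For $t>0$ the function $u+t\varphi$ has larger $L^q(\Omega)$ norm than $u$, so the derivative of the energy in the direction $\varphi$ is nonnegative. We have $u^{p-1}\varphi\le1$ and
\[
(a-b)^{p-1}(b^{1-p}-a^{1-p})\ge c_p\log^p(a/b)\qquad\text{for }a>b>0,
\]
as one sees by letting $a/b$ tend to $1$ and to $\infty$. It follows that
\[
\iint_{\Omega\times\Omega}\Big|\log\frac{u(x)+\e}{u(y)+\e}\Big|^pK(x-y)\,dxdy\le C_p\,\beta\,\Hs(\partial\Omega).
\]
On some subset of $\Omega$ of positive measure, $u$ lies between two positive constants, and $K(x-y)$ is bounded below on $\Omega\times\Omega$. Hence $\log(u+\e)$ is bounded in $W^{s,p}(\Omega)$ as $\e\to0$. Its trace is then bounded in $L^p(\partial\Omega)$, and the conclusion follows.
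\end{proof}

The next lemma says that two concentric spheres interact less after a central ball is removed and the rest of the space is pulled inwards with no change of volume.

\begin{Lemma}\label{kernel}
Let $N\ge2$ and $\overline K(r,\rho)=\fint_{\Sp}K(re_1-\rho\theta)\,d\theta$. For positive $r\ne\rho$, the function $h\mapsto\overline K\big((r^N+h)^{1/N},(\rho^N+h)^{1/N}\big)$ is nondecreasing on $[0,\infty)$.
\end{Lemma}

\begin{proof}
By symmetry let $t=r/\rho<1$. Then $\overline K=\rho^{-2m}\phi_m(t)$, where $\phi_m(t)=\fint|te_1-\theta|^{-2m}d\theta$. Differentiation gives
\[
\frac{\phi_m'}{m\phi_m}=\frac1t\Big((1-t^2)\frac{\phi_{m+1}}{\phi_m}-1\Big).
\]
The right hand side is nondecreasing in $m$, because $\log\phi_m$ is convex in $m$. Since $m\ge N/2$ and $\phi_{N/2}=(1-t^2)^{-1}$ by Poisson's formula, we get $\phi_m'\ge\frac{4mt}{N(1-t^2)}\phi_m$. Therefore
\begin{align*}
\rho^{2m+N}(r^{1-N}\partial_r+\rho^{1-N}\partial_\rho)\overline K&=(t^{1-N}-t)\phi_m'-2m\phi_m\\
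&\ge 2m\phi_m\,\frac{2t^{2-N}+(N-2)t^2-N}{N(1-t^2)}.
\end{align*}
The last numerator is nonnegative by the arithmetic-geometric mean inequality.
\end{proof}

For $y\notin\overline E$ we put $I_E(y)=\int_EK(x-y)\,dx$. If $\partial E$ is compact and of class $C^2$, comparison with tangent balls shows that
\begin{equation}\label{flat}
I_E(y)\dist(y,E)^{sp}\longrightarrow c_0:=\int_{\{z_N>1\}}K(z)\,dz
\end{equation}
uniformly as $\dist(y,E)\to0$. This is also true for $s=1$.

\subsection{A digression on collapsing Dirichlet sets}

Here $p=q=2$ and $\kappa=1$. The mixed eigenvalue of \cite{LMPPS} is, for an open set $D\subset\Omega^c$,
\[
\lambda_1(D)=\inf\{\E(\Omega,u):\ \|u\|_{L^2(\Omega)}=1,\ u=0\inn D\}.
\]
The following elementary observation explains where \eqref{lambda} comes from. It is used only in Corollary \ref{windows}.

\begin{Proposition}\label{collapse}
Let $s>1/2$ and let $\Omega$ be admissible and of class $C^2$.
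\begin{itemize}
\item[i)] If $D_t=\{y:\ t<\dist(y,\Omega)<t+\beta t^{2s}/c_0\}$, then $\lambda_1(D_t)\to\lambda_\beta(\Omega)$ as $t\to0$.
\item[ii)] As $a\to0$, $\sup_{|D|\le a}\lambda_1(D)$ decreases to $\lambda_\infty(\Omega):=\sup_\beta\lambda_\beta(\Omega)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Extend $u\in H^s(\Omega)$ by $\tilde u(y)=I_\Omega(y)^{-1}\int_\Omega u(x)K(x-y)\,dx$. Any other extension $w$ satisfies $\E(\Omega,w)=\E(\Omega,\tilde u)+\int_{\Omega^c}I_\Omega(w-\tilde u)^2$. Thus $\E(\Omega,\tilde u)$ is a continuous quadratic form on $H^s(\Omega)$, and $\lambda_1(D)$ is the infimum of $\E(\Omega,\tilde u)+\int_DI_\Omega\tilde u^2$ over normalized $u$.

i) Fix $\sigma\in(1/2,s)$. By Jensen's inequality and the trace inequality on the surfaces parallel to $\partial\Omega$,
\[
\int_{D_t}I_\Omega\tilde u^2\le\int_\Omega u^2I_{D_t}\le C\int_\Omega\frac{t^{2s}u(x)^2\,dx}{(t+\dist(x,\partial\Omega))^{1+2s}}\le C\|u\|_{H^\sigma(\Omega)}^2 .
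\]
For $u\in C^\infty(\overline\Omega)$ the left hand side tends to $\beta\int_{\partial\Omega}u^2$, by \eqref{flat} and because $t^{2s}=o(t)$. By density and the compactness of $H^s(\Omega)\subset H^\sigma(\Omega)$, this convergence is uniform on bounded subsets of $H^s(\Omega)$. So the infima converge.

ii) By i), every supremum is at least $\lambda_\infty(\Omega)$. By compactness, $\lambda_\infty(\Omega)$ is the infimum of $\E(\Omega,\tilde u)$ over normalized $u$ with zero trace, hence over normalized $u\in C_c^\infty(\Omega)$. For such $u$ the function $I_\Omega\tilde u^2$ is bounded in $\Omega^c$, so its integral over $D$ is $O(|D|)$.
\end{proof}

\section{The second variation: a cancellation and its consequences}\label{s3}

Let $N\ge3$. For $1\le i,j,k\le N$ consider the vector fields
\begin{gather*}
Y_i=|x|^2e_i-x_ix,\qquad W_{ijk}=x_k(x_ie_j-x_je_i),\\
Z_{ijk}=W_{ijk}-\frac1n(\delta_{ik}Y_j-\delta_{jk}Y_i).
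\end{gather*}
They are orthogonal to $x$, so their flows exist for all times and preserve $|x|$. We have $\dive Y_i=-nx_i$ and $\dive Z_{ijk}=0$. Since $\sum_iW_{iji}=Y_j=-\sum_iW_{jii}$, we also have
\begin{equation}\label{tensor}
\frac12\sum_{i,j,k}Z_{ijk}\otimes Z_{ijk}=\frac12\sum_{i,j,k}W_{ijk}\otimes W_{ijk}-\frac1n\sum_iY_i\otimes Y_i
\end{equation}
in the tensor square of the space of vector fields.

Let $\mathcal F$ be the family formed by the $Y_i$ and the $Z_{ijk}$, with the weights
\[
c_{Y_i}=m,\qquad c_{Z_{ijk}}=\frac{n(n-m)}{2(n-1)}.
\]
These are all nonnegative if and only if $sp\le N-2$. For $X\in\mathcal F$ we denote by $\Phi_t$ its flow and put $J_t=\det\nabla\Phi_t$. If $f_t$ is a quantity built from $\Phi_t$, we write
\[
\A[f_t]=\sum_{X\in\mathcal F}c_X\,\frac{d^2}{dt^2}\Big|_{t=0}f_t .
\]

\begin{Proposition}\label{identity}
For $x\ne y$, $\ell\in\R$ and $|\nu|=1$,
\begin{gather}
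\A[J_t(x)]=0,\label{vol}\\
\A\Big[\frac{J_t(x)J_t(y)}{|\Phi_t(x)-\Phi_t(y)|^{2\ell}}\Big]=\frac{2n(\ell-m)}{|x-y|^{2\ell}}\Big(2\ell\,\frac{|x\wedge y|^2}{|x-y|^2}-n\,x\cdot y\Big),\label{pair}\\
\A\big[J_t(x)\,|\nabla\Phi_t(x)^{-T}\nu|\big]=-n(sp-1)|x\wedge\nu|^2.\label{surf}
\end{gather}
In particular, \eqref{pair} vanishes for the kernel $K$, that is, for $\ell=m$.
\end{Proposition}

\begin{proof}
We regard vector fields as derivations. Each quantity is a Jacobian factor times a function $f$ evaluated along a flow. If $\delta_X$ is the logarithmic derivative of the Jacobian factor at $t=0$, the second derivative is
\begin{equation}\label{second}
(X+\delta_X)^2f=X^2f+2\delta_XXf+(X\delta_X+\delta_X^2)f.
\end{equation}
For the fields $Z_{ijk}$ we always have $\delta_X=0$. Since $\sum_iY_ix_i=n|x|^2$, taking $f=1$ and $\delta_{Y_i}=-nx_i$ gives \eqref{vol}.

\smallskip

\emph{Proof of \eqref{pair}.} The fields now act on $x$ and $y$ simultaneously. Put $\tau=x\cdot y$, $S=|x-y|^2$ and $G=|x\wedge y|^2$. As $|x|$ and $|y|$ are invariant, $XS=-2X\tau$, and $f=S^{-\ell}$ satisfies
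\[
Xf=\frac{2\ell X\tau}Sf,\qquad X^2f=\Big(\frac{4\ell(\ell+1)(X\tau)^2}{S^2}+\frac{2\ell X^2\tau}S\Big)f.
\]
The numbers $Y_i\tau$ are the components of $P=(|y|^2-\tau)x+(|x|^2-\tau)y$, and $P\cdot x=P\cdot y=G$. Hence
\[
\sum(Y_i\tau)^2=SG,\qquad\sum Y_i^2\tau=-2G+n(2G-\tau S).
\]
Next, $W_{ijk}\tau=(x_k-y_k)(x_iy_j-x_jy_i)$ and $\sum_kW_{ijk}(x_k-y_k)=0$. For $i\ne j$ we have $W_{ijk}(x_iy_j-x_jy_i)=-(x_k-y_k)(x_iy_i+x_jy_j)$. Hence
\[
\frac12\sum(W_{ijk}\tau)^2=SG,\qquad\frac12\sum W_{ijk}^2\tau=-n\tau S.
\]
These formulas give
\[
\sum Y_i^2f=\Big(4\ell(\ell+n)\frac GS-2\ell n\tau\Big)f,\qquad\frac12\sum W_{ijk}^2f=\Big(4\ell(\ell+1)\frac GS-2\ell n\tau\Big)f.
\]
Here $\delta_{Y_i}=-n(x_i+y_i)$, so the last two terms of \eqref{second}, summed over $i$, equal $(-8n\ell G/S+2n^2\tau)f$. Setting $H=(2\ell G/S-n\tau)f$ and using \eqref{tensor}, we arrive at
\[
\sum(Y_i+\delta_{Y_i})^2f=2(\ell-n)H,\qquad\frac12\sum Z_{ijk}^2f=\frac{n-1}n\,2\ell H.
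\]
The weighted sum is $2\big(m(\ell-n)+(n-m)\ell\big)H=2n(\ell-m)H$.

\smallskip

\emph{Proof of \eqref{surf}.} The covector $\xi=\nabla\Phi_t^{-T}\nu$ evolves by $X\xi=-\nabla_x(X\cdot\xi)$. Put $A=|\xi|^2$, $b=x\cdot\xi$, $T=|x\wedge\xi|^2$ and $\eta_{ij}=x_i\xi_j-x_j\xi_i$. From $Y_i\xi=-2\xi_ix+be_i+x_i\xi$ we get
\[
Y_iA=2(Ax_i-b\xi_i),\qquad Y_ib=bx_i-|x|^2\xi_i,\qquad\sum_iY_i\xi_i=nb.
\]
From $W_{ijk}\xi=-\eta_{ij}e_k+x_k(\xi_ie_j-\xi_je_i)$ we get
\[
W_{ijk}A=-2\xi_k\eta_{ij},\qquad\sum_kW_{ijk}\xi_k=-(N+1)\eta_{ij},\qquad\sum_k\xi_kW_{ijk}\eta_{ij}=-\eta_{ij}^2.
\]
Therefore
\[
\sum(Y_iA)^2=\frac12\sum(W_{ijk}A)^2=4AT,\qquad\sum Y_i^2A=\frac12\sum W_{ijk}^2A=2(n+3)T.
\]
For $f=A^{1/2}$, at $A=1$, it follows that $\sum Y_i^2f=\frac12\sum W_{ijk}^2f=(n+2)T$. With $\delta_{Y_i}=-nx_i$, the second term of \eqref{second} sums to $-2nT$ and the third to zero. By \eqref{tensor}, the weighted sum is
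\[
\big(m(2-n)+(n-m)(n+2)\big)T=n(n+2-2m)T=-n(sp-1)T.\qedhere
\]
\end{proof}

We treat \eqref{lambda} and \eqref{mu} together. Let $\beta,\gamma\ge0$, with $\beta=0$ if $sp\le1$; terms multiplied by a zero coefficient are omitted. Since optimal sets are not known to exist beforehand, we add a penalization whose terms have the right sign in Proposition \ref{identity}. For $\e\ge0$ let
\begin{align*}
F_\e(\Omega,u)={}&\E(\Omega,u)+\gamma\int_{\Omega^c}|u|^p\,dx+\beta\int_{\partial^*\Omega}|u|^p\,d\Hs\\
&+\e\Big(P_\alpha(\Omega)+\int_\Omega|x|^2dx+\beta\,|D(u\chi_\Omega)|(\ren)\Big),
\end{align*}
and $Q_\e(\Omega,u)=F_\e(\Omega,u)/\|u\|_{L^q(\Omega)}^p$. Given $V>0$ and $0<\delta<1$, let $\mathcal K_\delta$ be the class of pairs $(\Omega,u)$, with $\Omega$ merely measurable, such that
\[
|\Omega|=V,\qquad\delta\chi_\Omega\le u\le1\inn\ren,\qquad F_1(\Omega,u)<\infty.
\]
If $\beta>0$ this includes $u\chi_\Omega\in BV(\ren)$. Then $\Omega$ has finite perimeter by the coarea formula, and $u$ on the reduced boundary $\partial^*\Omega$ means the inner trace of $u\chi_\Omega$.

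Let $\Omega$ be bounded, $X\in\mathcal F$ and $\overline\Omega\subset B_{R/2}$. Let $\Psi_t$ be equal to $\Phi_t$ in $B_R$ and to the identity outside. The discontinuity on $\partial B_R$ is harmless, because points of $\Omega^c$ do not interact with each other. Put $T_t=\rho_t\Psi_t$, where $\rho_t>0$ is chosen so that $|T_t\Omega|=|\Omega|$. We call $(\Omega,u)$ \emph{stable} for $Q_\e$ if, for every such $X$ and $R$, the function $t\mapsto Q_\e(T_t\Omega,u\circ T_t^{-1})$ has a finite local minimum at $t=0$.

\begin{Lemma}\label{stable}
Let $sp\le N-2$. Let $\Omega$ be bounded with $\int_\Omega x\,dx=0$, and let $(\Omega,u)$ be stable for $Q_\e$.
\begin{itemize}
\item[i)] If $\e>0$ and $(\Omega,u)\in\mathcal K_\delta$, then $\Omega$ is radial.
\item[ii)] If $\e=0$, $\beta>0$ and $\Omega$ is admissible, then $\int_{\partial\Omega}|u|^p|x\wedge\nu|^2d\Hs=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
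Let $f(t,\rho)$ and $g(t,\rho)$ be the values of $F_\e$ and of $\int_\Omega|u|^q$ on the pair transported by $\rho\Psi_t$. Each of their terms is homogeneous in $\rho$. After a change of variables, $t$ enters only through the factors in Proposition \ref{identity}, with $\Psi_t$ in place of $\Phi_t$. The quotient $|\Psi_t(x)-\Psi_t(y)|/|x-y|$ is bounded below and has bounded derivatives in $t$, uniformly for $x\in\Omega$, $y\in\ren$ and small $t$. So we may differentiate under the integrals.

The barycenter condition gives $\int_\Omega\dive X=0$, hence $\rho_0'=0$, and then $\A[\rho_t]=0$ by \eqref{vol}. As $\partial_\rho f(0,1)$ and $\partial_\rho g(0,1)$ do not depend on $X$, we obtain
\[
\A[f(t,\rho_t)]=\A[f(t,1)],\qquad\A[g(t,\rho_t)]=\A[g(t,1)]=0.
\]
By stability and the convexity of $g\mapsto g^{p/q}$, there is a constant $c$, independent of $X$, such that $f(t,\rho_t)-c\,g(t,\rho_t)$ has a local minimum at $t=0$. Since the weights are nonnegative,
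\begin{equation}\label{nonneg}
\A[f(t,1)]\ge0.
\end{equation}

We compute the left hand side term by term. The volume integrals give zero, by \eqref{vol} and because $|\Psi_t(x)|=|x|$. In $\E$, the pairs in $B_R\times B_R$ give zero by \eqref{pair}. The remaining pairs give at most
\[
C\kappa\int_{|y|\ge R}\int_\Omega|u(x)-u(y)|^pK(x-y)\,dxdy,
\]
with $C$ independent of $R$, and this tends to zero as $R\to\infty$. By \eqref{surf}, the total variation gives a nonpositive term, and the boundary integral gives $-n(sp-1)\beta\int_{\partial^*\Omega}|u|^p|x\wedge\nu|^2$. This proves ii).

For i), put $\ell=(N+\alpha)/2<m$. With the notation of the previous proof, $P_\alpha$ contributes $-2n(m-\ell)\e\,\Theta+o(1)$ as $R\to\infty$, where
\begin{align*}
\Theta&=\int_\Omega\int_{B_R\setminus\Omega}\Big(2\ell\frac GS-n\tau\Big)S^{-\ell}\,dydx\\
&=\frac1{\Gamma(\ell)}\int_0^\infty r^{\ell-1}\int_\Omega\int_{B_R\setminus\Omega}(2rG-n\tau)e^{-rS}\,dydx\,dr.
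\end{align*}
Fubini's theorem applies because $G\le|x|^2S$ and $P_\alpha(\Omega)<\infty$. Let $L_{ij}=x_i\partial_j-x_j\partial_i$ and $h_r=\chi_\Omega*e^{-r|\cdot|^2}$. Then $\sum_{i<j}L_{ij}^2e^{-rS}=2r(2rG-n\tau)e^{-rS}$, and $\int_{B_R}e^{-rS}dy$ is a radial function of $x$. So the inner double integral equals
\[
-\frac1{2r}\int_\Omega\sum_{i<j}L_{ij}^2h_r\,dx=c(r)\sum_{i<j}\|L_{ij}h_{2r}\|_{L^2(\ren)}^2,\qquad c(r)>0.
\]
Here we used that $L_{ij}$ is antisymmetric and commutes with convolution by Gaussians, and that $e^{-r|\cdot|^2}$ is a multiple of $e^{-2r|\cdot|^2}*e^{-2r|\cdot|^2}$. Thus $\Theta$ is nonnegative and independent of $R$. Letting $R\to\infty$ in \eqref{nonneg} gives $\Theta=0$. Then $h_{2r}$ is radial for a.e. $r$, and so is $\chi_\Omega$.
\end{proof}

\section{Reduction to radial sets}\label{s4}

\begin{Proposition}\label{exist}
For $\e>0$, the quotient $Q_\e$ has a minimizer $(\Omega,u)$ in $\mathcal K_\delta$. Up to a null set $\Omega$ is bounded, and $\int_\Omega x\,dx=0$.
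\end{Proposition}

\begin{proof}
\emph{Step 1: compactness.} Let $(\Omega_k,u_k)$ be a minimizing sequence, $\chi_k=\chi_{\Omega_k}$ and $v_k=u_k\chi_k$. The values of $F_\e$ are bounded. Since $\alpha<sp$ and $0\le u_k\le1$,
\[
\iint_{\R^{2N}}\frac{|v_k(x)-v_k(y)|^p}{|x-y|^{N+\alpha}}\,dxdy\le2\E(\Omega_k,u_k)+V^2+2P_\alpha(\Omega_k).
\]
So $v_k$ and $\chi_k$ are bounded in $W^{\alpha/p,p}(\ren)$, and their second moments are bounded. Along a subsequence, $\chi_k\to\chi_\Omega$ and $v_k\to v$ in $L^1(\ren)$ and a.e., $\sum_k\|v_k-v\|_{L^1}<\infty$, and $u_k\to u$ weakly-$*$ in $L^\infty(\ren)$. Clearly $v=u\chi_\Omega$, $|\Omega|=V$ and $\delta\chi_\Omega\le u\le1$, and the denominators of $Q_\e$ converge.

\smallskip

\emph{Step 2: lower semicontinuity.} The functions $(1-\chi_k)u_k$ and $\chi_k(x)(1-\chi_k(y))(v_k(x)-u_k(y))$ converge weakly-$*$ to the corresponding functions for $(\Omega,u)$. Hence the terms with coefficients $\gamma$ and $\kappa$ are lower semicontinuous. So are the penalization and, by Fatou's lemma, the integral over $\Omega\times\Omega$. This settles the case $\beta=0$.

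If $\beta>0$, we treat the integral over $\Omega\times\Omega$ and the boundary integral together. For $\xi\in\Sp$ and a.e. $y\in\xi^\perp$, the slice $w(t)=v(y+t\xi)$ belongs to $BV(\R)$, and its jump points and one-sided limits are the slices of those of $v$ \cite[Theorems 3.103 and 3.108]{AFP}. Since $w$ takes values in $\{0\}\cup[\delta,1]$, the set $O=\{w>0\}$ is a finite union of intervals with disjoint closures. Polar coordinates and the area formula show that the sum of the two integrals is $\int_{\Sp}\int_{\xi^\perp}e(w)\,dyd\xi$, where
\[
e(w)=c_1\iint_{O\times O}\frac{|w(t)-w(t')|^p}{|t-t'|^{1+sp}}\,dtdt'+c_2\beta\sum_{t\in\partial O}w(t)^p.
\]
Here $c_1,c_2>0$ depend only on $N$, and the values at $\partial O$ are limits from inside.

On almost every line the slices $w_k$ of $v_k$ converge to $w$ in $L^1(\R)$. By Fatou's lemma it suffices to show that $e(w)\le\liminf e(w_k)$, and we may suppose that $e(w_k)$ has a finite limit. Each endpoint costs at least $c_2\beta\delta^p$, so the number of intervals of $\{w_k>0\}$ is bounded. Along a subsequence their endpoints converge in $[-\infty,\infty]$, and $O$ is, up to a finite set, the union of the limit intervals. Thus each point of $\partial O$ is a limit of endpoints of intervals whose lengths stay away from zero. On these intervals the $w_k$ are uniformly H\"older continuous, because $sp>1$. So their values at those endpoints converge to the value of $w$. This handles the sum in $e$, and Fatou's lemma handles the double integral. Hence $(\Omega,u)$ is a minimizer.

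\smallskip

\emph{Step 3: boundedness.} Let $g(r)=|\Omega\setminus B_r|$ and $a=-g'$. Replace $\Omega$ by $\Omega\cap B_r$ and keep $u$. Then $\E$ and the second moment do not increase, the term with $\gamma$ increases by at most $\gamma g(r)$, and for a.e. $r$ the two terms with $\beta$ increase by at most $Ca(r)$. Moreover,
\begin{align*}
P_\alpha(\Omega\cap B_r)+P_\alpha(\Omega\setminus B_r)-P_\alpha(\Omega)&=2\int_{\Omega\setminus B_r}\int_{\Omega\cap B_r}\frac{dxdy}{|x-y|^{N+\alpha}}\\
&\le C\int_r^\infty\frac{a(t)\,dt}{(t-r)^\alpha}.
\end{align*}
For large $r$, the loss in the denominator and the dilation that restores the measure change $Q_\e$ by a factor $1+O(g(r))$. Minimality and the fractional isoperimetric inequality $P_\alpha(E)\ge c|E|^{1-\alpha/N}$ (see \cite[Lemma 6.1]{DPV}) give
\[
g(r)^{1-\alpha/N}\le C\Big(g(r)+a(r)+\int_r^\infty\frac{a(t)\,dt}{(t-r)^\alpha}\Big)\qquad\text{for a.e. large }r.
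\]
Integrating over $(r,r+h)$ with $h\le1$, we get $h\,g(r+h)^{1-\alpha/N}\le Cg(r)$. So $g_j=g(r+2-2^{1-j})$ satisfies $g_{j+1}\le(C2^jg_j)^{N/(N-\alpha)}$. If $r$ is so large that $g_0$ is small enough, then $g_j\to0$, that is, $g(r+2)=0$.

Finally, translations change only the term $\int_\Omega|x|^2$. Hence the barycenter of $\Omega$ is the origin.
\end{proof}

\begin{Proposition}\label{radial}
Let $sp\le N-2$. Let $\Omega$ be admissible or, if $\beta=0$, bounded with $P_\alpha(\Omega)<\infty$, and put $V=|\Omega|$. If $Q_0(\Omega,u)<L$, there are $\delta>0$ and $(A,w)\in\mathcal K_\delta$ such that $A$ is bounded and radial and $Q_0(A,w)<L$.
\end{Proposition}

\begin{proof}
If $\beta>0$, we first add to $u$ a small element of $W^{s,p}(\ren)$ so that $u|_\Omega\in C^\infty(\overline\Omega)$; this is possible by density and extension. In all cases, take $\zeta\in C_c^\infty(\ren)$ with $\chi_\Omega\le\zeta\le1$ and replace $u$ by
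\[
\frac{\min\{|u|,M\}+\zeta/M}{M+1}.
\]
For large $M$ we still have $Q_0(\Omega,u)<L$, and now $(\Omega,u)\in\mathcal K_\delta$ for some $\delta>0$. Choose $\e>0$ with $Q_\e(\Omega,u)<L$, and let $(A,w)$ be the minimizer given by Proposition \ref{exist}. The pairs transported from it by the maps $T_t$ belong to $\mathcal K_\delta$, so it is stable. By Lemma \ref{stable}, $A$ is radial, and $Q_0(A,w)\le Q_\e(A,w)<L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exterior}]
Apply Proposition \ref{radial} with $\beta=0$, $\kappa=1$ and any $L>\mu_\gamma(\Omega)$.
\end{proof}

\section{Absorption on the boundary}\label{s5}

In this section $\gamma=0$, $\beta>0$ and $sp>1$. We compare a radial set with the ball by separating its shells and pulling each of them to the center. Only the outer boundary of each shell is needed.

\begin{Lemma}\label{shells}
Let $A$ be a finite or countable union of disjoint shells $A_j=\{a_j<|x|<b_j\}$, with $a_j\ge0$, and let $B$ be a ball with $|B|=|A|$. If $u\in L^q(A)$ and $\E(A,u)<\infty$, then
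\[
\E(A,u)+\beta\sum_j\int_{\{|x|=b_j\}}|u|^p\,d\Hs\ge\lambda_\beta(B)\,\|u\|_{L^q(A)}^p,
\]
where the traces are taken from $A_j$.
\end{Lemma}

\begin{proof}
If $\kappa=0$ we may put $u=0$ outside $A$. Let $U(r)=(\fint_{\Sp}|u(r\theta)|^pd\theta)^{1/p}$. For $r\ne\rho$, the measure $K(r\theta-\rho\theta')\,d\theta d\theta'$ has uniform marginals. So Minkowski's inequality gives
\[
|U(r)-U(\rho)|^p\,\overline K(r,\rho)\le\fint\!\!\fint|u(r\theta)-u(\rho\theta')|^pK(r\theta-\rho\theta')\,d\theta d\theta'.
\]
Thus replacing $u$ by $U(|x|)$ does not increase $\E$. It does not decrease the $L^q(A)$ norm, because $q\le p$. It preserves the boundary integrals: this is clear for smooth functions, and follows in general by density and weak continuity of the trace. We may therefore assume that $u=U(|x|)$.

Let $B^j$ be the ball centered at the origin with $|B^j|=|A_j|$, and put $u_j(x)=U\big((|x|^N+a_j^N)^{1/N}\big)$. The map $x\mapsto(|x|^N+a_j^N)^{1/N}x/|x|$ preserves the measure. It sends $B^j\setminus\{0\}$ onto $A_j$ and the complement of $B^j$ onto $\{|y|\ge b_j\}$. By Lemma \ref{kernel},
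\[
\E(B^j,u_j)\le\Big(\frac12\iint_{A_j\times A_j}+\ \kappa\iint_{A_j\times\{|y|>b_j\}}\Big)|u(x)-u(y)|^pK(x-y)\,dxdy.
\]
When we sum over $j$, the interaction between two different shells appears only once, with coefficient $\kappa\le1$. Hence $\sum_j\E(B^j,u_j)\le\E(A,u)$. Also, the trace of $u_j$ is $U(b_j)$, and the radius of $B^j$ is at most $b_j$. So the left hand side of the statement is at least
\[
\sum_j\lambda_\beta(B^j)M_j^{p/q},\qquad M_j=\int_{A_j}|u|^q.
\]
Let $\theta_j=|A_j|/|B|$. Under a dilation by $\rho\le1$, the two terms of \eqref{lambda} are multiplied by $\rho^{N-sp}$ and $\rho^{N-1}$, both at least $\rho^N$. Therefore $\lambda_\beta(B^j)\ge\theta_j^{1-p/q}\lambda_\beta(B)$. As $\sum\theta_j=1$, Jensen's inequality gives $\sum\theta_j(M_j/\theta_j)^{p/q}\ge(\sum M_j)^{p/q}$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L>\lambda_\beta(\Omega)$ and take $(A,w)$ from Proposition \ref{radial}. A bounded radial set of finite perimeter is, up to a null set, a union of shells with disjoint closures, which can accumulate only at the origin. On the outer sphere of each shell the $BV$ trace and the $W^{s,p}$ trace of $w$ agree, both being the $L^1$ limit of the values on nearby spheres. Lemma \ref{shells} gives $L>Q_0(A,w)\ge\lambda_\beta(B)$. This proves the inequality.

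Suppose now that $\lambda_\beta(\Omega)=\lambda_\beta(B)$. Place the barycenter of $\Omega$ at the origin and let $u$ be the minimizer of Lemma \ref{positive}. Smooth diffeomorphisms preserve admissible sets, so the inequality just proved shows that $(\Omega,u)$ is stable for $Q_0$. By Lemma \ref{stable} and the positivity of the trace, $x\wedge\nu=0$ a.e. on $\partial\Omega$. This means that $L_{ij}\chi_\Omega=0$ in the sense of distributions for all $i,j$, so $\Omega$ is radial. Being admissible, it is a finite union of concentric shells with disjoint closures, the innermost of which may be a ball. If $\Omega$ is not a ball, $\partial\Omega$ contains an inner sphere $\{|x|=a_j\}$ with $a_j>0$. Then Lemma \ref{shells} gives
\[
\lambda_\beta(\Omega)\ge\lambda_\beta(B)+\beta\int_{\{|x|=a_j\}}u^p\,d\Hs>\lambda_\beta(B),
\]
a contradiction.
\end{proof}

Letting $\beta\to\infty$ and using Proposition \ref{collapse}, we obtain a sharp bound for the mixed problem of \cite{LMPPS}.

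\begin{Corollary}\label{windows}
Let $N\ge4$, $1/2<s<1$, $p=q=2$ and $\kappa=1$. Let $\Omega$ be admissible and of class $C^2$, and let $B$ be a ball with $|B|=|\Omega|$. Then
\[
\sup_{|D|\le a}\lambda_1(D)\ge\lambda_\infty(B)>0\qquad\text{for every }a>0,
\]
and $\lambda_\infty(B)$ is the largest such bound depending only on $N$, $s$ and $|\Omega|$.
\end{Corollary}

\begin{remark}
Under the hypotheses of Theorem \ref{main}, balls are also the only connected admissible \emph{local} minimizers of $\lambda_\beta$ with respect to smooth deformations preserving $|\Omega|$. Indeed, by Lemmas \ref{positive} and \ref{stable} such a set is a ball or a shell $\{a<|x|<b\}$. A shell can be deformed into $\{a^N-h<|x|^N<b^N-h\}$. If $U(|x|)$ is a radial minimizer for the first shell, then $U((|x|^N+h)^{1/N})$ has the same norm in the second, no larger $\E$ by Lemma \ref{kernel}, and a strictly smaller boundary term.
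\end{remark}

\section{Absorption in the exterior}\label{s6}

Lemma \ref{shells} has no analogue for $\mu_\gamma$. A thin spherical gap inside the ball absorbs some heat, but it also insulates the core. Condition \eqref{cond} says that the second effect wins.

\begin{proof}[Proof of Theorem \ref{counter}]
Denote by $C_p$ the left hand side of \eqref{cond}, and let $b_p=\int_0^\infty(1+t^{p'})^{1-p}dt$. In this proof $K$, $I_E$ and $c_0$ refer to $s=1$, and $K_s(z)=|z|^{-N-sp}$. For $|y|>1$ let $w_0(y)\in[0,1]$ attain
\[
f(y):=\min_{w\in\R}\big(I_{B_1}(y)|1-w|^p+\gamma|w|^p\big)=\gamma\Big(1+\big(\gamma/I_{B_1}(y)\big)^{1/(p-1)}\Big)^{1-p},
\]
and put $\Lambda=|B_1|^{-1}\int_{|y|>1}f$.

\smallskip

\emph{Step 1: the ball.} We claim that $\liminf_{s\to1}\mu_\gamma(B_1)\ge\Lambda$. Testing with $\chi_{B_2}$ shows that $\mu_\gamma(B_1)$ stays bounded as $s\to1$. Take almost minimizers $u_s\ge0$ with $\int_{B_1}u_s^p=|B_1|$. They are bounded in $W^{1/2,p}(B_1)$, hence precompact in $L^p(B_1)$. Any limit $u$ satisfies
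\[
\iint_{B_1\times B_1}|u(x)-u(y)|^p|x-y|^{-N-p}\,dxdy<\infty,
\]
and such a function is constant \cite{Br}. Hence $u_s\to1$ in $L^p(B_1)$. For each $|y|>1$ it follows that
\[
\min_w\Big(\int_{B_1}|u_s(x)-w|^pK_s(x-y)\,dx+\gamma|w|^p\Big)\longrightarrow f(y),
\]
and Fatou's lemma proves the claim.

Since $f\le\min\{\gamma,I_{B_1}\}$, we have $\Lambda=o(\gamma)$ as $\gamma\to\infty$. The substitution $|y|=1+(c_0/\gamma)^{1/p}t$, together with \eqref{flat} and Fatou's lemma, gives
\begin{equation}\label{Lambda}
\liminf_{\gamma\to\infty}\gamma^{-1/p'}\Lambda\ge Nc_0^{1/p}b_p.
\end{equation}

\smallskip

\emph{Step 2: opening a gap.} By \eqref{cond} we can fix $\rho\in(0,1)$ with $(p-1)^{p-1}(\rho b_p)^p>C_p$. For small $h>0$ let $\Omega_h=B_\rho\cup\{\rho+h<|x|<1\}$. Given $a>0$, define $u=1+ah$ in $B_\rho$, $u=1$ in the shell, $u=w_0$ outside $B_1$, and in the gap
\[
u(y)=1+ah\,\psi\Big(\frac{|y|-\rho}h\Big),\qquad\psi(t)=\frac{(1-t)^{p'}}{t^{p'}+(1-t)^{p'}}.
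\]
Note that $t^{-p}(1-\psi)^p+(1-t)^{-p}\psi^p=(t^{p'}+(1-t)^{p'})^{1-p}$. We estimate $F_0(\Omega_h,u)$, with $s=1$ and $\beta=0$, as $h\to0$. Write $\omega=\Hs(\partial B_\rho)$.

By \eqref{flat}, the interaction of $B_\rho$ with the shell is $\omega c_0a^ph/(p-1)+o(h)$, and that of $\Omega_h$ with the gap is
\[
\omega c_0a^ph\int_0^1\big(t^{p'}+(1-t)^{p'}\big)^{1-p}dt+o(h).
\]
The absorption in the gap is $\omega\gamma h+o(h)$. The terms that involve the exterior of $B_1$ add up to at most $\Lambda|B_1|+\omega\,pak_\rho h+o(h)$, where $k_\rho=\omega^{-1}\int_{|y|>1}I_{B_\rho}$ does not depend on $\gamma$. Finally,
\[
\int_{\Omega_h}u^p=|B_1|+\omega\Big(\frac{pa\rho}N-1\Big)h+o(h).
\]
Altogether,
\[
F_0(\Omega_h,u)-\Lambda\int_{\Omega_h}u^p\le\omega h\Big[c_0C_pa^p+\gamma+\Lambda+pak_\rho-\frac{pa\rho\Lambda}N\Big]+o(h).
\]
Choose $a^p=\gamma/((p-1)c_0C_p)$. By \eqref{Lambda} and $\Lambda=o(\gamma)$, the upper limit as $\gamma\to\infty$ of the bracket divided by $\gamma$ is at most
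\[
\frac p{p-1}-\frac{p\rho b_p}{((p-1)C_p)^{1/p}}<0.
\]
So for every large $\gamma$ we can fix $h$ such that the quotient of $(\Omega_h,u)$ at $s=1$ is smaller than $\Lambda$. By dominated convergence this quotient is continuous as $s\to1$. Step 1 then gives $\mu_\gamma(\Omega_h)<\mu_\gamma(B_1)$ for $s$ close to $1$. Since $q=p$, a dilation by a factor larger than one does not increase $\mu_\gamma$. We take for $\Omega$ the dilate of $\Omega_h$ with measure $|B_1|$.

\smallskip

\emph{Step 3: large $p$.} The integrand on the left of \eqref{cond} is at most $2$ and tends to $k(t)=t^{-t}(1-t)^{t-1}$ as $p\to\infty$. With $r=(1-t)/t$ we have $k''/k=\log^2r-(r^{1/2}+r^{-1/2})^2<0$. By symmetry and Jensen's inequality on $(0,1/2)$,
\[
\lim_{p\to\infty}C_p=\int_0^1k\le k(1/4)=4\cdot3^{-3/4}<1.76.
\]
On the other hand, with $z=p-1$ and $\theta=1/p'$, the Beta integral and Stirling's formula give
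\[
z^\theta b_p=\Gamma(1+\theta)\frac{z^\theta\,\Gamma(z-\theta)}{\Gamma(z)}=\Gamma\Big(2-\frac1p\Big)\Big(1+\frac{\theta(\theta+1)}{2z}+O(z^{-2})\Big).
\]
The right hand side of \eqref{cond} is $(z^\theta b_p)^p$. It tends to $e^{1-\Gamma'(2)}=e^{\gamma_E}>1.78$, where $\gamma_E$ is Euler's constant.
\end{proof}

\begin{remark}
If $p$ is large and $N\ge p+2$, Theorems \ref{exterior} and \ref{counter} apply at the same time. So radial sets cannot be replaced by balls in Theorem \ref{exterior}.
\end{remark}

\begin{remark}
For $p=2$ the two sides of \eqref{cond} are $1+\pi/2=2.57\ldots$ and $\pi^2/4=2.46\ldots$, so the construction fails by a small margin. We do not know whether the ball minimizes $\mu_\gamma$ in this case. For $N\ge2s+2$, Theorem \ref{exterior} reduces the question to subsets of the half line.
\end{remark}

\end{document}
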